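\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vv}{\vc{v}}
\newcommand{\vy}{\vc{y}}
\newcommand{\vz}{\vc{z}}
\newcommand{\vV}{\vc{V}}
\newcommand{\vW}{\vc{W}}
\newcommand{\vF}{\vc{F}}
\newcommand{\Div}{{\rm div}\,}
\newcommand{\Curl}{{\rm curl}\,}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\SV}{\mathcal{S}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Inviscid singular limits for compressible rotating fluids without dispersion: rough data and large times}
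\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a rotating barotropic fluid in a periodic slab, with Rossby number $\ep$, Mach number $\ep^m$, Froude number $\ep^n$ and Reynolds number $\ep^{-\alpha}$. The data are large and ill-prepared, so the acoustic and inertial waves are of order one and interact resonantly. We show that, for small $\alpha>0$, they do not affect the planar motion. For data of any positive Sobolev regularity, the planar part of every finite energy weak solution stays for all $t>0$ within a power of $\ep$ of a solution of the planar Navier-Stokes system with an equally small force. This yields the planar Euler system in the limit for vorticity in $L^p$, $p>1$, and for vortex sheets of one sign. The method also gives the inviscid incompressible limit on the three-dimensional torus, on the whole life span of the Euler solution, for acoustic data without any regularity.
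\end{abstract}

\section{Introduction}

The density $\vr$ and the velocity $\vu$ of a barotropic fluid in a rotating frame obey the scaled system
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\vr\,\vc f\times\vu+\frac1{\ep^{2m}}\nabla p(\vr)=\ep^\alpha\Div\mathbb S(\nabla\vu)+\frac1{\ep^{2n}}\vr\nabla G,\label{i2}\\
\mathbb S(\nabla\vu)=\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\mathbb I+\eta\,\Div\vu\,\mathbb I,\qquad\eta\ge0,\label{i3}
\end{gather}
where $\vc f=[0,0,1]$ and $G=-x_3$. We pose it in the periodic slab
\[
\Omega=\TT^2\times(0,\pi),\qquad \TT=\mathbb R/2\pi\mathbb Z,
\]
with the complete slip condition on $\partial\Omega$. We let $\ep\to0$ under the assumptions
\begin{equation}\label{i4}
m>1,\qquad m>2n\ge0,\qquad\alpha>0 .
\end{equation}
The initial data are \emph{ill-prepared}:
\begin{equation}\label{i5}
\vr(0)=\tvr+\ep^m\vr^{(1)}_{0,\ep},\quad\vu(0)=\vu_{0,\ep},\qquad
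\|\vr^{(1)}_{0,\ep}\|_{L^\infty}+\|\vu_{0,\ep}\|_{L^2}\le c,
\end{equation}
where $\tvr$ is the static density. The expected limit is the planar Euler system
\begin{equation}\label{euler}
\partial_t\vv+\Div(\vv\otimes\vv)+\nabla\Pi=0,\qquad\Div\vv=0 .
\end{equation}

Feireisl and Novotn\'y \cite{FN} justified this limit in the infinite slab $\mathbb R^2\times(0,1)$, for $m/2>n\ge1$, all $\alpha>0$, limit velocity data in $W^{3,2}$, and a fixed time interval. Their proof uses two facts: the waves escape to infinity, and the limit velocity is regular enough for a Gronwall argument. Related results for inviscid fluids, such as \cite{FLM,NT}, are also based on dispersion and on regular limit solutions. Dutrifoy and Hmidi \cite{DH} reached flows of bounded vorticity in the planar incompressible limit, using dispersion and regularized data.

In a periodic domain the waves do not escape, and their amplitudes obey a nonlinear resonant system, see Schochet \cite{S94}. For fixed viscosity this is well understood: see Lions and Masmoudi \cite{LM} and Danchin \cite{Da} for acoustic waves, and Babin, Mahalov and Nicolaenko \cite{BMN} for inertial waves. For vanishing viscosity, Masmoudi \cite{Ma} obtained the incompressible limit as long as the resonant system has a regular solution. That system contains equations of Burgers type, so this is a real restriction. One can pass to the two limits successively and extract a diagonal sequence. However, the stability constants of the viscous limit problems are exponential in the Reynolds number, so this does not reach any power law $\ep^{-\alpha}$. A polynomial relation between the Rossby and Reynolds numbers appears in the work of Gallet \cite{Ga}, which concerns the behavior of forced incompressible flows as $t\to\infty$.

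We show that, for small $\alpha>0$, neither dispersion nor regularity of the limit is needed.
\begin{itemize}
\item If the planar part of the data is regular, the planar part of the solution converges strongly to the solution of (\ref{euler}) on every bounded time interval. The remaining part of the data needs no regularity.
\item If the data have any positive Sobolev regularity, the planar part of the solution is close to a slightly forced planar Navier-Stokes flow, \emph{uniformly for $t\in(0,\infty)$}. We obtain in the limit the weak solutions of DiPerna and Majda \cite{DM} and the vortex sheets of Delort \cite{De}, for which no weak-strong uniqueness principle is available.
\item Without rotation, the inviscid incompressible limit holds on $\TT^3$ for as long as the Euler solution is regular, whatever happens to the acoustic waves.
\end{itemize}
As far as we know, the first and third statements are new even for smooth data. Our results have two limitations. The admissible exponents $\alpha$ are small, and we do not know whether the conclusions hold for all $\alpha>0$. Also, the proof uses the arithmetic of $\mathbb Z^3$, so arbitrary aspect ratios are not covered.

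We make no attempt to find the limit of the waves. Instead, we insert the low frequency wave part of the weak solution \emph{itself} into the relative entropy, and show that it keeps its own energy balance. The planar flow used for comparison is tied to the weak solution by a feedback force. This removes the exponential factor from the Gronwall argument, and the force then turns out to be small. Feedback of this kind comes from data assimilation, see Azouani, Olson and Titi \cite{AOT}, and goes back to the determining modes of Foias and Prodi \cite{FP}.

Sections \ref{p} and \ref{m} contain the definitions and the results. Section \ref{e} gives the uniform bounds, including a bound on the high frequencies of the density. The wave interactions are estimated in Section \ref{d}. The relative entropy inequality is derived in Section \ref{r}, and the proofs are completed in Section \ref{c}.

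\section{Preliminaries, weak solutions}\label{p}

\subsection{Pressure and static solutions}

We assume that $p\in C[0,\infty)\cap C^3(0,\infty)$ and
\[
p(0)=0,\quad p'>0\ \mbox{in }(0,\infty),\quad p'(1)=1,\quad\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\quad\gamma>\frac32 .
\]
Let $H(\vr)=\vr\int_1^\vr p(z)z^{-2}\,{\rm d}z$, and define $\tvr$ by $H'(\tvr)=H'(1)+\ep^{2(m-n)}G$. We abbreviate
\[
M=\ep^m,\qquad\omega=\ep^{m-1},\qquad\nu=\ep^\alpha,\qquad\beta=\min\{1,m-1,m-2n\}.
\]
We write $A\lesssim B$ if $A\le cB$ with $c$ independent of $\ep$ and of the solution. Thus $|\tvr-1|\lesssim M\ep^{m-2n}$.

\subsection{Periodic extension}

As usual, the slip condition is replaced by a symmetry. We extend $\vr,\tvr,G,u_1,u_2$ evenly and $u_3$ oddly in $x_3$, and work on $\TT^3$. Spatial integrals are averages over $\TT^3$, $\langle\cdot,\cdot\rangle$ is the associated scalar product, and $\|\cdot\|_p$ is the $L^p$ norm. We put
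\[
\SV(\vc a,\vc b)=\int\mathbb S(\nabla\vc a):\nabla\vc b=\int\nabla\vc a:\nabla\vc b+\Big(\frac13+\eta\Big)\int\Div\vc a\,\Div\vc b .
\]
Wave vectors are written $K=(\xi,k)\in\mathbb Z^2\times\mathbb Z$, and $Q_\ell$ is the Fourier projection onto $|K|\le\ell$. A field is called \emph{planar} if it has the form $[v_1(x_1,x_2),v_2(x_1,x_2),0]$, is solenoidal and has zero mean. The orthogonal projection onto planar fields is denoted by $P$.

\subsection{Finite energy weak solutions}

A \emph{finite energy weak solution} is a pair $[\vr,\vu]$, with the above symmetry and with $\vr\ge0$, that has the following properties.
\begin{itemize}
\item {\bf Regularity.} We have $\vu\in L^2_{\rm loc}([0,\infty);W^{1,2})$. The functions $\vr$ and $\vr\vu$ are weakly continuous in time in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$, respectively, and take the initial values given by (\ref{i5}).
\item {\bf Equations.} Equations (\ref{i1}), (\ref{i2}) hold in the sense of distributions, and so does
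\begin{equation}\label{ren}
\partial_tB(\vr)+\Div(B(\vr)\vu)+(\vr B'(\vr)-B(\vr))\Div\vu=0
\end{equation}
for every $B\in C^1[0,\infty)$ that is constant for large arguments.
\item {\bf Energy.} For a.a. $\tau>0$,
\begin{equation}\label{en}
E(\tau)\le E(0)-\nu\int_0^\tau\SV(\vu,\vu)\dt,
\end{equation}
where
\[
E=\int\Big[\frac12\vr|\vu|^2+\frac{H(\vr)-H'(\tvr)(\vr-\tvr)-H(\tvr)}{M^2}\Big].
\]
\end{itemize}
For the existence of such solutions, see \cite{Li,FNP}.

\section{Main results}\label{m}

In the following statements, $[\vr_\ep,\vu_\ep]$ is an arbitrary family of finite energy weak solutions, and (\ref{i4}), (\ref{i5}) are assumed.

\begin{Theorem}\label{T1}
There is $\alpha_1=\alpha_1(\gamma,m,n)>0$ such that the following holds for $0<\alpha<\alpha_1$. Suppose that $\vr^{(1)}_{0,\ep}\to\vr^{(1)}_0$ and $\vu_{0,\ep}\to\vu_0$ in $L^2$, and that $P\vu_0\in W^{3,2}$. Let $\vv$ be the regular solution of (\ref{euler}) with $\vv(0)=P\vu_0$. Then, for every $T>0$,
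\[
P(\sqrt{\vr_\ep}\vu_\ep)\to\vv\ \mbox{strongly},\qquad\sqrt{\vr_\ep}\vu_\ep\to\vv\ \mbox{weakly-(*)}\qquad\mbox{in }L^\infty(0,T;L^2).
\]
\end{Theorem}

Our principal result concerns rough data and arbitrarily large times. It involves the planar Navier-Stokes system
\begin{equation}\label{ns}
\partial_t\vV+\vV\cdot\nabla\vV+\nabla\Pi=\nu\Delta\vV+\vF,\qquad\vV=P\vV,\quad\vF=P\vF .
\end{equation}

\begin{Theorem}\label{T2}
Let $0<\vartheta<1/2$. There are $\theta=\theta(\gamma,m,n)>0$ and $\alpha_0=\alpha_0(\gamma,m,n,\vartheta)>0$ such that the following holds for $0<\alpha\le\alpha_0$. Suppose that $[\vr^{(1)}_{0,\ep},\vu_{0,\ep}]$ is bounded in $W^{\vartheta,2}$. Then, for all small $\ep$, there is a solution $\vV_\ep$ of (\ref{ns}) in $(0,\infty)$, with a force $\vF_\ep$ and with $\vV_\ep(0)=\exp(\ep^{2\theta}\Delta)P\vu_{0,\ep}$, such that
\begin{equation}\label{main}
\mathop{\rm ess\,sup}_{t>0}\big\|P(\sqrt{\vr_\ep}\vu_\ep)-\vV_\ep\big\|_2+\int_0^\infty\|\vF_\ep\|_{W^{3,2}}\dt\lesssim\ep^{\alpha_0}.
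\end{equation}
Moreover, $(I-P)(\sqrt{\vr_\ep}\vu_\ep)\to0$ weakly-(*) in $L^\infty(0,\infty;L^2)$.
\end{Theorem}

\begin{Corollary}\label{C1}
In Theorem \ref{T2}, let $P\vu_{0,\ep}=\vv_0$ be independent of $\ep$. Suppose that $\Curl\vv_0=\mu+g$, where $\mu$ is a non-negative measure and $g\in L^p$, $1<p\le\infty$. Then every sequence $\ep\to0$ has a subsequence along which $\sqrt{\vr_\ep}\vu_\ep\to\vv$ weakly-(*) in $L^\infty(0,\infty;L^2)$, where $\vv$ is a weak solution of (\ref{euler}) with $\vv(0)=\vv_0$.

If $\mu=0$, then $P(\sqrt{\vr_\ep}\vu_\ep)\to\vv$ strongly in $L^\infty(0,T;L^2)$ for every $T$, and $\|\vv(t)\|_2=\|\vv_0\|_2$ for all $t$.
\end{Corollary}

A vortex sheet of bounded strength on a smooth closed curve has velocity in $W^{\vartheta,2}$ for every $\vartheta<1/2$. If the strength has one sign, the corollary applies to it.

\begin{Theorem}\label{T3}
Consider (\ref{i1} - \ref{i3}) on $\TT^3$ without rotation, gravity or symmetry, with $m=1$ and $\tvr=1$. There is $\alpha_2=\alpha_2(\gamma)>0$ such that the following holds for $0<\alpha<\alpha_2$. Suppose that $\vr^{(1)}_{0,\ep}\to\vr^{(1)}_0$ and $\vu_{0,\ep}\to\vu_0$ in $L^2$. Let $\vc H$ be the Helmholtz projection, and let $\vv\in C([0,T];W^{3,2})$ solve the three-dimensional Euler system with $\vv(0)=\vc H\vu_0$. Then $\vc H(\sqrt{\vr_\ep}\vu_\ep)\to\vv$ in $L^\infty(0,T;L^2)$.
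\end{Theorem}

From now on we drop the index $\ep$.

\section{Uniform bounds}\label{e}

\subsection{Energy estimates}

Set
\[
\sigma=\frac{\vr-\tvr}M,\qquad\vy=\vr\vu,\qquad X=[\sigma,\vy],\qquad q=\frac{p(\vr)-p(\tvr)-(\vr-\tvr)}{M^2}.
\]
The equations become
\begin{gather}
M\partial_t\sigma+\Div\vy=0,\qquad M\partial_t\vy+\omega\,\vc f\times\vy+\nabla\sigma=M\vc h,\label{e1}\\
\vc h=-\Div(\vr\vu\otimes\vu)-\nabla q+\nu\Div\mathbb S(\nabla\vu)+\ep^{m-2n}\sigma\nabla G.\nonumber
\end{gather}
We call $\{|\vr-1|\le1/2\}$ the \emph{essential} set and its complement the \emph{residual} set. By (\ref{i5}) and (\ref{en}), uniformly in time,
\begin{equation}\label{e2}
\|\sqrt\vr\vu\|_2+\|\sigma\|_{L^2({\rm ess})}\lesssim1,\qquad\int_{\rm res}(1+\vr^\gamma)\lesssim M^2,\qquad\nu\int_0^\infty\|\nabla\vu\|_2^2\dt\lesssim1 .
\end{equation}
Hence the residual part of $X$ is $O(M)$ in $L^1$, and
\begin{equation}\label{e3}
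\|\sigma\|_{3/2}+\|\vy\|_{6/5}+\|q\|_1\lesssim1,\qquad\|\vr-1\|_{3/2}\lesssim M,\qquad\|\vu\|_{W^{1,2}}\lesssim1+\|\nabla\vu\|_2 .
\end{equation}
The last bound follows from Poincar\'e's inequality and $\int\vu=\int\vy+\int(1-\vr)\vu$.

\subsection{Negligible quantities}

We introduce two frequencies $N$ and $N'$, and a time $T$, with
\begin{equation}\label{e4}
N=\ep^{-\theta},\qquad N'=N^9,\qquad\nu^{-1}\le N,\qquad T\le N .
\end{equation}
The symbol $N^C$ stands for a power of $N$ whose exponent depends at most on $\gamma$. A quantity is \emph{negligible} if it is $\lesssim\ep^{a\beta}N^C$ for some $a=a(\gamma)>0$. We write $A\approx B$ if $A-B$ is negligible. Examples are $\ep$, $M$, $\omega$ and $\ep^{m-2n}$. Multiplication by $N^C$ preserves negligibility, and so does summation of uniformly negligible terms over wave vectors of length at most $N^C$.

Only finitely many estimates of this type occur below. We fix $\theta=\theta(\gamma,\beta)>0$ so small that each of them gives a bound $\lesssim1/N$. In particular, $\theta$ does not depend on $\alpha$.

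From (\ref{e2}) and (\ref{e3}) we get
\begin{equation}\label{e5}
\|Q_{N'}X\|_2\lesssim1,\qquad\vy\approx\vu\ \mbox{in }L^2(0,T;L^{6/5}),\qquad(\vr-1)|\vu|^2\approx0\ \mbox{in }L^1(0,T;L^1).
\end{equation}

\subsection{High frequencies of the density}

Viscosity controls the high frequencies of the velocity. The next lemma transfers this control to the density. The test function is a variant of the one used for pressure estimates in \cite{Li,FNP}.

\begin{Lemma}\label{L1}
Let $c_0=p''(1)/2$ and $1/2\le\ell\le N'$. Up to negligible terms,
\begin{equation}\label{e6}
\int_0^T\|(Q_{N'}-Q_\ell)X\|_2^2\dt\lesssim\frac1{\nu\ell^2},\qquad\int_0^T\|q-c_0(Q_{N'}\sigma)^2\|_1\dt\lesssim\frac N{N'} .
\end{equation}
\end{Lemma}

\pf For the component $\vy$, the first bound follows from (\ref{e2}) and (\ref{e5}).

Take a smooth non-decreasing function $\chi$, with $\chi(z)=z$ for $|z|\le1/2$ and with $\chi'$ compactly supported. Put
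\[
b=\frac{\chi(\vr-1)}M,\qquad\sigma_\ell=Q_\ell\sigma,\qquad r=1+M\sigma_\ell,\qquad D=\frac{p(\vr)-p(r)}M\,(b-\sigma_\ell).
\]
Then $\|b\|_2\lesssim1$, $b\approx\sigma$ in $L^1$, and $|r-1|\le1/4$ for small $\ep$. On the essential set, $D$ is comparable to $(\vr-r)^2/M^2$. On the residual set, it is comparable to $(1+\vr^\gamma)/M^2$. Expanding $p(\vr)$ at $r$, and $p(r)$, $p(\tvr)$ at $1$, we obtain
\[
(b-\sigma_\ell)^2\lesssim D,\qquad|q-c_0\sigma_\ell^2|\lesssim D+|\sigma_\ell|D^{1/2}+M|\sigma_\ell|^3+\ep^{2(m-2n)} .
\]
Since $(Q_{N'}-Q_\ell)\sigma\approx Q_{N'}(b-\sigma_\ell)$, both assertions follow if we show that, up to a negligible term,
\begin{equation}\label{e7}
\int_0^T\!\!\int D\dt\lesssim\nu^{-1}\ell^{-2}.
\end{equation}

In $L^\infty$ we have
\[
\frac{p(\vr)-p(r)}M\approx\sigma+Mq-\sigma_\ell,\qquad b-\sigma_\ell\approx(I-Q_\ell)b .
\]
All these functions are bounded in $L^1$. Therefore $\int D\approx\int(\sigma+Mq)(I-Q_\ell)b$. This is the pressure term obtained by testing (\ref{i2}) with
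\[
\varphi=\nabla\Delta^{-1}(I-Q_\ell)(Mb).
\]
The test function is admissible after mollification, as $\Div\varphi$ is bounded. We estimate the other terms.

Let $\gamma_0=\min\{\gamma,2\}$ and $1/\kappa=2/3-1/\gamma_0>0$. Since $Mb$ is bounded, $\|Mb\|_\kappa\lesssim M^{2/\kappa}$. Hence
\[
\|\varphi\|_6+\|\nabla\varphi\|_2\lesssim M,\qquad\|\nabla\varphi\|_\kappa\lesssim M^{2/\kappa}N^C .
\]
The first bound shows that the terms at $t=0,T$ and the viscous, gravitational and Coriolis terms are negligible; the last of these is $O(\omega T)$. The convective term is bounded by $\int_0^T\|\vr\|_{\gamma_0}\|\vu\|_6^2\|\nabla\varphi\|_\kappa\dt$, which is negligible as well.

It remains to treat $\int_0^T\langle\vy,\partial_t\varphi\rangle\dt$. By (\ref{ren}),
\[
\partial_t\varphi=-\nabla\Delta^{-1}(I-Q_\ell)\big[\Div(Mb\,\vu)+g\big],\qquad|g|\lesssim|\Div\vu| .
\]
The first part contributes at most $N^C\int_0^T\|\vr\|_{\gamma_0}\|\vu\|_6^2\|Mb\|_\kappa\dt\approx0$. In the second part we may replace $\vy$ by $\vu$, by (\ref{e5}) and Sobolev's inequality. What is left is $\lesssim\ell^{-2}\int_0^T\|\nabla\vu\|_2^2\dt$. This proves (\ref{e7}). \qed

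\section{Oscillations and resonances}\label{d}

\subsection{Spectral analysis}

For each $K$, the spatial operator in (\ref{e1}) acts on the Fourier coefficient $\hat X(K)$ as ${\rm i}$ times a Hermitian matrix. Choose an orthonormal basis of eigenvectors $e=[e_0,\vc e]$, so that
\begin{equation}\label{d1}
K\cdot\vc e=\lambda e_0,\qquad\omega\,\vc f\times\vc e+{\rm i}Ke_0={\rm i}\lambda\vc e .
\end{equation}
As in \cite{FN}, the eigenvalues solve $\lambda^4-(\omega^2+|K|^2)\lambda^2+\omega^2k^2=0$. The function $X$ is thus a sum of \emph{modes} $a(t)\,e\,\exp({\rm i}K\cdot x)$ of four types:
\begin{itemize}
\item \emph{acoustic}: $K\ne0$ and $\lambda=\pm|K|+O(\omega^2)$;
\item \emph{inertial}: $k\ne0$ and $\lambda=\pm\omega k/|K|+O(\omega^3)$;
\item \emph{geostrophic}: $k=0$, $\xi\ne0$, $\lambda=0$, and $e=(\omega^2+|\xi|^2)^{-1/2}[\omega,-{\rm i}\xi_2,{\rm i}\xi_1,0]$;
\item \emph{mean values}: $K=0$, with $\lambda=0$ for the density and $\lambda=\pm\omega$ for the horizontal momentum.
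\end{itemize}
For $k=0$ there is one more eigenvector, the vertical velocity. Its amplitude vanishes because $y_3$ is odd.

By (\ref{e1} - \ref{e3}), the amplitude of every mode with $|K|\le N'$ satisfies
\begin{equation}\label{d2}
\sup_{[0,T]}|a|+\int_0^T\Big|a'+\frac{{\rm i}\lambda}Ma\Big|\dt\lesssim N^C .
\end{equation}

Let $\mathcal G$ be the orthogonal projection onto the geostrophic modes. We split $Q_{N'}X$ into three parts:
\[
[s^g,\vv^g]=Q_{N'}\mathcal GX,\qquad[s,\vW]=Q_N(I-\mathcal G)X,\qquad[s^\sharp,\vW^\sharp]=(Q_{N'}-Q_N)(I-\mathcal G)X .
\]
The field $\vv^g$ is planar. On each Fourier coefficient, $\mathcal G$ differs by $O(\omega)$ from the map $[\sigma,\vy]\mapsto[0,P\vy]$. Therefore
\begin{equation}\label{d3}
s^g\approx0,\qquad s\approx Q_N\sigma,\qquad\vW\approx Q_N(I-P)\vy\qquad\mbox{in }L^\infty(0,T;W^{3,\infty}).
\end{equation}
Projecting (\ref{e1}), we also find
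\begin{equation}\label{d4}
M\partial_ts+\Div\vW\approx0,\qquad M\partial_t\vW+\nabla s\approx0\qquad\mbox{in }L^1(0,T;L^\infty).
\end{equation}

\subsection{Non-resonant interactions}

If three functions $a_j$ satisfy (\ref{d2}) with numbers $\lambda_j$, then integrating $(a_1a_2a_3)'$ gives
\begin{equation}\label{d5}
|\lambda_1+\lambda_2+\lambda_3|\,\Big|\int_0^\tau a_1a_2a_3\dt\Big|\lesssim MN^C,\qquad\tau\le T .
\end{equation}
Suppose that each $a_j$ is either the amplitude of a mode with $|K_j|\le N'$, or any function satisfying (\ref{d2}) with $\lambda=0$. Then
\[
\lambda_1+\lambda_2+\lambda_3=\Theta+\omega\Theta'+O(\omega^2).
\]
Here $\Theta$ is the sum of the numbers $\pm|K_j|$ over the acoustic modes. Similarly, $\Theta'$ is the sum of the numbers $\pm k_j/|K_j|$ over the inertial modes, with a term $\pm1$ for each mode of the mean momentum.

The number $\Theta$ is an algebraic integer of degree at most $8$, and its conjugates are bounded by $N^C$. The same holds for $\Theta'$ after multiplication by the non-zero $|K_j|$. A non-zero algebraic integer has norm at least one in modulus. So each of $\Theta,\Theta'$ is either zero or at least $N^{-C}$ in modulus.

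We call the triple \emph{resonant} if $\Theta=\Theta'=0$. Otherwise $|\lambda_1+\lambda_2+\lambda_3|\gtrsim\omega N^{-C}$, since $\omega$ is negligible. As $M/\omega=\ep$, (\ref{d5}) yields
\begin{equation}\label{d6}
\int_0^\tau a_1a_2a_3\dt\approx0\qquad\mbox{for every non-resonant triple.}
\end{equation}

\subsection{Waves and planar fields}

A planar field $\phi$ is called \emph{slow} if
\[
\|\phi\|_{L^\infty(0,T;W^{3,2})}+\|\partial_t\phi\|_{L^1(0,T;W^{1,2})}\lesssim N^C .
\]
By (\ref{d2}), $\vv^g$ is slow. Part (iii) below is a quantitative form of cancellations due to Greenspan \cite{Gr} for inertial waves and to Lions and Masmoudi \cite{LM} for acoustic waves.

\begin{Lemma}\label{L2}
Let $\phi,\phi'$ be slow and $\tau\le T$. The integrals over $(0,\tau)\times\TT^3$ of the following expressions are negligible:
\begin{itemize}
\item[(i)] any product of components of $\vW$, $\phi$, $\phi'$, with one factor differentiated once;
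\item[(ii)] any such product of components of $\vW$, $\vW^\sharp$, $\phi$;
\item[(iii)] $(\vW\cdot\nabla\vW)\cdot\phi$ and $(\Div\vW)\,\vW\cdot\phi$.
\end{itemize}
\end{Lemma}

\pf (i) Expand $\vW$ into modes. A single mode with non-zero velocity has $\Theta\ne0$ or $\Theta'\ne0$. It is multiplied by a Fourier coefficient of a product of $\phi$ and $\phi'$, which satisfies (\ref{d2}) with $\lambda=0$. So (\ref{d6}) applies.

(ii) The two wave modes have $|K_1|\le N<|K_2|$. Also $k_1=-k_2$, since $\phi$ is planar. If one of them is acoustic, then $\Theta\neq0$. Otherwise the second mode is inertial, so $k_1\neq0$ and the first is inertial too. Then $\Theta'\ne0$, because $|k_1|/|K_1|\ne|k_2|/|K_2|$. Again (\ref{d6}) applies.

(iii) As $\Div\phi=0$, we may replace $\vW\cdot\nabla\vW$ by $-\vW\times\Curl\vW$. Taking the vector product of (\ref{d1}) with $K$, we get for $\lambda\ne0$
\[
{\rm i}K\times\vc e=-\frac{\omega k}\lambda\,\vc e+\omega e_0\vc f .
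\]
Consider two modes of $\vW$ with $k_1=-k_2=k$. If $k=0$, both curls are $O(\omega)$. If $k\ne0$, then
\[
\vc e_1\times({\rm i}K_2\times\vc e_2)+\vc e_2\times({\rm i}K_1\times\vc e_1)=\frac{\omega k(\lambda_1+\lambda_2)}{\lambda_1\lambda_2}\,\vc e_1\times\vc e_2+O(\omega),
\]
and $|\lambda_j|\gtrsim\omega/N$. By (\ref{d5}), the contribution of the pair is $\lesssim(M/\omega+\omega)N^C$, which is negligible.

For the second expression, we use (\ref{d4}) twice and integrate by parts in time:
\begin{align*}
\int_0^\tau\!\!\int(\Div\vW)\vW\cdot\phi&\approx-M\int_0^\tau\!\!\int\partial_ts\,\vW\cdot\phi\\
&\approx M\int_0^\tau\!\!\int s\,\partial_t\vW\cdot\phi\approx-\int_0^\tau\!\!\int s\nabla s\cdot\phi=0 .
\end{align*}
\qed

\subsection{The flux of wave energy}

We first count the resonances. The use of the divisor bound is due to Kishimoto and Yoneda \cite{KY}.

\begin{Lemma}\label{L3}
Fix $K_1$ with $0<|K_1|\le\ell$. There are $\lesssim\ell^{4/3}$ pairs $(K_2,K_3)$ of non-zero vectors of length at most $2\ell$, with $K_1+K_2+K_3=0$, that carry together with $K_1$ a resonant triple of acoustic or inertial modes.
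\end{Lemma}

\pf If exactly one mode is acoustic, then $\Theta\ne0$. If exactly one is inertial, then $\Theta'\ne0$. If all three are acoustic, $\Theta=0$ is the case of equality in the triangle inequality. The vectors are then collinear, which leaves $\lesssim\ell$ possibilities.

Let all three modes be inertial. Write $|K_j|=n_j\sqrt{d_j}$, with $n_j$ a positive integer and $d_j$ square-free. Square roots of distinct square-free numbers are linearly independent over $\mathbb Q$, and all $k_j$ are non-zero. So $\Theta'=0$ forces $d_1=d_2=d_3$, and $\sum_jl_j/n_j=0$ with $l_j=\pm k_j$. Equivalently,
\[
(l_1n_2+n_1l_2)(l_1n_3+n_1l_3)=n_1^2l_2l_3\ne0 .
\]
Fix the signs and $k_2$, which can be done in $\lesssim\ell$ ways. The right-hand side is then fixed. By the divisor bound, there are $\lesssim\ell^{1/6}$ choices of $n_2$. Finally, $\xi_2$ lies on the circle $|\xi_2|^2=d_1n_2^2-k_2^2$, which contains $\lesssim\ell^{1/6}$ lattice points. \qed

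\begin{Lemma}\label{L4}
For $\tau\le T$,
\[
\Big|\int_0^\tau\!\!\int\Big[(\vW+\vW^\sharp)\otimes(\vW+\vW^\sharp):\nabla\vW+c_0(s+s^\sharp)^2\Div\vW\Big]\dt\Big|\lesssim\nu^{-1}N^{-1/3}.
\]
\end{Lemma}

\pf We start with the terms that do not contain $s^\sharp$ or $\vW^\sharp$. Write $\iint$ for the integral over $(0,\tau)\times\TT^3$. By (\ref{d4}),
\[
\iint s^2\Div\vW\approx-\frac M3\iint\partial_t(s^3)\approx0,
\]
and
\begin{align*}
\iint\vW\otimes\vW:\nabla\vW&=-\frac12\iint|\vW|^2\Div\vW\approx-M\iint s\vW\cdot\partial_t\vW\\
&\approx\iint s\vW\cdot\nabla s=-\frac12\iint s^2\Div\vW\approx0 .
\end{align*}

Expand the remaining terms into modes, with $K_1$ belonging to the differentiated factor. Then $K_1+K_2+K_3=0$ and $0<|K_1|\le N<\max\{|K_2|,|K_3|\}$. In particular, $K_2$ and $K_3$ are non-zero. The coefficients are $O(N)$, and the non-resonant triples are negligible by (\ref{d6}).

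We group the resonant triples according to the condition $\ell<\max\{|K_2|,|K_3|\}\le2\ell$, where $\ell=2^jN<N'$. In each such triple, two of the three vectors are longer than $\ell/2$. For non-negative sequences $A_1,A_2,A_3$, the Cauchy-Schwarz inequality in $K_2$, Lemma \ref{L3}, and the Cauchy-Schwarz inequality in $K_1$ give
\[
\sum A_1(K_1)A_2(K_2)A_3(K_3)\lesssim\ell^{2/3}\prod_{j=1}^3\Big(\sum_KA_j(K)^2\Big)^{1/2},
\]
where the sum on the left runs over one group. Every amplitude is bounded by $|\hat X(K)|$. By (\ref{e5}) and (\ref{e6}), the group therefore contributes at most
\[
cN\ell^{2/3}\int_0^T\|Q_{N'}X\|_2\,\|(Q_{N'}-Q_{\ell/2})X\|_2^2\dt\lesssim\nu^{-1}N\ell^{-4/3},
\]
up to a negligible term. Summing over $j\ge0$ completes the proof. \qed

\section{Relative entropy inequality}\label{r}

Let $\vV$ solve (\ref{ns}) in $[0,T]$, with
\begin{equation}\label{r1}
\|\vV\|_{L^\infty(0,T;W^{3,2})}+\|\vF\|_{L^\infty(0,T;W^{1,2})}\lesssim N^7 .
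\end{equation}
Then $\vV$ is slow. We put $\vz=\vu-\vV-\vW$ and define
\begin{equation}\label{r2}
\EE(\tau)=E(0)-\nu\int_0^\tau\SV(\vu,\vu)\dt-\Big[\frac12\|s\|_2^2+\frac12\|\vW\|_2^2+\langle\vy,\vV\rangle-\frac12\|\vV\|_2^2\Big](\tau).
\end{equation}
This continuous function takes the place of the relative entropy of \cite{FJN} with respect to the state $[\tvr+Ms,\vV+\vW]$.

\begin{Proposition}\label{P1}
Assume (\ref{e4}) and (\ref{r1}). Up to negligible terms,
\begin{equation}\label{r3}
\frac12\int\vr|\vz|^2\le\EE\qquad\mbox{a.e. in }(0,T),
\end{equation}
and
\begin{equation}\label{r4}
2\EE(0)=\|(I-Q_N)[\vr^{(1)}_{0,\ep},(I-P)\vu_{0,\ep}]\|_2^2+\|P\vu_{0,\ep}-\vV(0)\|_2^2 .
\end{equation}
Moreover, for all $\tau\le T$,
\begin{equation}\label{r5}
\EE(\tau)+\int_0^\tau\Big(\nu\|\nabla\vz\|_2^2+\langle\vF,\vy-\vV\rangle\Big)\dt\le\EE(0)+\int_0^\tau\|\nabla\vV\|_\infty\|\vz\|_2^2\dt+\frac c{\nu N^{1/3}} .
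\end{equation}
\end{Proposition}

\subsection{Coercivity and initial data}

Let $S$ and $\vc U$ be any functions bounded by $N^C$. We bound $H(\vr)$ from below by its tangent at $\tvr+MS$. Since $H''(1)=1$, (\ref{e3}) shows that the potential part of $E$ is at least $\langle\sigma,S\rangle-\frac12\|S\|_2^2$, up to a negligible term. Also $\int\vr|\vc U|^2\approx\|\vc U\|_2^2$. Hence, up to a negligible term,
\begin{equation}\label{r6}
\frac12\int\vr|\vu-\vc U|^2\le E-\langle X,[S,\vc U]\rangle+\frac12\|[S,\vc U]\|_2^2\qquad\mbox{for a.a. }t>0 .
\end{equation}
Take $S=s$ and $\vc U=\vV+\vW$. We have $\langle X,[s,\vW]\rangle=\|[s,\vW]\|_2^2$, and $\langle\vV,\vW\rangle\approx0$ by (\ref{d3}). Together with (\ref{en}), this gives (\ref{r3}).

By (\ref{i5}), $2E(0)\approx\|\vr^{(1)}_{0,\ep}\|_2^2+\|\vu_{0,\ep}\|_2^2$ and $\vy(0)\approx\vu_{0,\ep}$ in $L^2$. So (\ref{r4}) follows from (\ref{d3}).

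\subsection{Energy balances}

In this subsection, the sign $\approx$ is understood after integration over $(0,\tau)$. The singular operator in (\ref{e1}) is skew-symmetric and commutes with $Q_N$ and $\mathcal G$. Using also (\ref{e5}), we get
\[
\frac12\frac{\rm d}{{\rm d}t}\|[s,\vW]\|_2^2=\langle\vc h,\vW\rangle\approx\int\big(\vu\otimes\vu:\nabla\vW+q\,\Div\vW\big)-\nu\SV(\vu,\vW).
\]

Let $\psi$ be the zero mean function with $\vc f\times\vV=-\nabla\psi$. Testing (\ref{i2}) with $\vV$ and using (\ref{ns}), we obtain
\begin{align*}
\frac{\rm d}{{\rm d}t}\Big(\langle\vy,\vV\rangle-\frac12\|\vV\|_2^2\Big)={}&\int\vr\big((\vu-\vV)\cdot\nabla\vV\big)\cdot\vu-\Big\langle\vy,\nabla\Big(\Pi+\frac\psi\ep\Big)\Big\rangle\\
&-\nu\SV(\vu,\vV)+\nu\langle\vy,\Delta\vV\rangle+\nu\SV(\vV,\vV)+\langle\vF,\vy-\vV\rangle .
\end{align*}
The continuity equation gives $\langle\vy,\nabla\Phi\rangle=M\langle\partial_t\sigma,\Phi\rangle$. We apply this with $\Phi=\Pi$, $\psi/\ep$ and $|\vV|^2/2$, and integrate by parts in time. The functions $\Pi$, $\psi$, $|\vV|^2$ and their time derivatives are bounded by $N^C$ in $L^3$, so the resulting terms are $O(\omega N^C)$. By (\ref{e5}), the right-hand side above is thus
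\[
\approx\int(\vu-\vV)\otimes(\vu-\vV):\nabla\vV-2\nu\SV(\vu,\vV)+\nu\SV(\vV,\vV)+\langle\vF,\vy-\vV\rangle .
\]

The viscous terms in $-\EE'$ add up to $\nu$ times
\[
\SV(\vu,\vu)-\SV(\vu,\vW)-2\SV(\vu,\vV)+\SV(\vV,\vV)=\SV(\vz,\vz)+\SV(\vu-\vW,\vW)-2\SV(\vV,\vW).
\]
The last two terms are negligible. Indeed, $\vW\approx Q_N(I-P)\vu$ in $L^2(0,T;W^{1,2})$, and the viscous operator commutes with $Q_N$ and $P$. We arrive at
\begin{equation}\label{r7}
\EE'+\nu\SV(\vz,\vz)+\langle\vF,\vy-\vV\rangle\approx-\int\vz\otimes\vz:\nabla\vV-\mathcal R,
\end{equation}
where
\[
\mathcal R=\int\Big[\vu\otimes\vu:\nabla\vW+q\,\Div\vW+(\vz\otimes\vW+\vW\otimes\vz+\vW\otimes\vW):\nabla\vV\Big].
\]

\subsection{Estimating the remainder}

In $\mathcal R$, we replace
\[
\vu\ \mbox{by}\ \vv^g+\vW+\vW^\sharp,\qquad\vz\ \mbox{by}\ \vv^g-\vV+\vW^\sharp,\qquad q\ \mbox{by}\ c_0(s+s^\sharp)^2 .
\]
Up to negligible terms, the first two replacements cause an error $\lesssim N^{1/2}/N'$ in $L^2(0,T;L^2)$. By Lemma \ref{L1}, the third causes an error $\lesssim N/N'$ in $L^1(0,T;L^1)$. Moreover,
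\[
\|\vu\|_{L^2(0,T;L^2)}\lesssim N^{1/2},\quad\|\vW\|_2\lesssim1,\quad\|\nabla\vW\|_\infty\lesssim N^{5/2},\quad\|\nabla\vV\|_\infty\lesssim N^7 .
\]
So $\int_0^\tau\mathcal R\dt$ changes by at most $cN^8/N'=c/N$.

The terms with two slow factors are negligible by Lemma \ref{L2}(i). Those containing a slow factor, $\vW$ and $\vW^\sharp$ are negligible by Lemma \ref{L2}(ii). The terms with one slow factor and two factors $\vW$ add up to
\[
\int(\vW\cdot\nabla\vW)\cdot(\vv^g-\vV)-\int(\Div\vW)\,\vW\cdot\vV,
\]
and Lemma \ref{L2}(iii) applies. What remains is the expression in Lemma \ref{L4}. Hence
\[
\Big|\int_0^\tau\mathcal R\dt\Big|\lesssim\nu^{-1}N^{-1/3},
\]
and (\ref{r5}) follows from (\ref{r7}). Proposition \ref{P1} is proved. \qed

We record three consequences. By (\ref{r3}) and (\ref{e5}),
\begin{equation}\label{r8}
\int_0^\tau\|\nabla\vV\|_\infty\|\vz\|_2^2\dt\le2\int_0^\tau\|\nabla\vV\|_\infty\,\EE\dt+\frac cN .
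\end{equation}
Since $\|\sqrt\vr-1\|_2^2\lesssim M$ and $P\vW\approx0$, (\ref{r3}) also gives
\begin{equation}\label{r9}
\|P(\sqrt\vr\vu)-\vV\|_2^2+\|(I-P)(\sqrt\vr\vu)-\vW\|_2^2\lesssim\EE+\frac cN\qquad\mbox{a.e. in }(0,T).
\end{equation}
Finally, (\ref{d6}) implies that $\vW\to0$ in the sense of distributions as $\ep\to0$.

\section{Convergence}\label{c}

\subsection{Regular planar data}

We prove Theorem \ref{T1} with $\alpha_1=\theta/3$. The Euler solution belongs to $C([0,T];W^{3,2})$, and it solves (\ref{ns}) with $\vF=-\nu\Delta\vv$. We take $\vV=\vv$. Then $|\langle\vF,\vy-\vV\rangle|\lesssim\nu$ by (\ref{e3}). Since the data converge strongly and $N\to\infty$, (\ref{r4}) gives $\EE(0)\to0$. By (\ref{r5}), (\ref{r8}) and Gronwall's lemma,
\[
\sup_{[0,T]}\EE\lesssim|\EE(0)|+\nu+\nu^{-1}N^{-1/3}\to0 .
\]
The conclusion follows from (\ref{r9}) and the weak convergence of $\vW$. \qed

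\subsection{Rough data}

We turn to Theorem \ref{T2}. Set
\[
\Lambda=\ep^{-\alpha_0}\ge\nu^{-1},\qquad t_0=\Lambda^{-2/\vartheta},\qquad T=\Lambda^5 .
\]
Finitely many powers of $\Lambda$ appear below, with exponents depending only on $\vartheta$. We choose $\alpha_0$ so small that all of them are at most $N^{\vartheta/8}$. In particular, (\ref{e4}) holds.

Let $\vV$ solve (\ref{ns}) with $\vV(0)=\exp(N^{-2}\Delta)P\vu_{0,\ep}$ and with the feedback force
\begin{equation}\label{c1}
\vF=\Gamma\,1_{(t_0,T)}(t)\,Q_RP(\vy-\vV).
\end{equation}
The numbers $\Gamma$ and $R$ will be chosen in a moment. This is the planar Navier-Stokes system with a given force, smooth in space, and a bounded linear damping. It has a unique global solution, which is smooth in space.

\subsubsection{Bounds on the planar flow}

We use the classical local theory \cite{FK} in the following form. A planar solution with unit viscosity and no force, whose datum has $W^{\vartheta,2}$ norm at most $A\ge1$, has $W^{j,2}$ norm $\lesssim At^{-(j-\vartheta)/2}$ for $j=1,3$ and $t\le cA^{-2/\vartheta}$.

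We apply this to $\nu^{-1}\vV(t/\nu)$, with $A=c/\nu$. For small $\ep$ and $t\le t_0$, we get
\[
\|\vV(t)\|_{W^{j,2}}\lesssim(\nu t)^{-(j-\vartheta)/2},\qquad\|\nabla\vV(t)\|_\infty\lesssim(\nu t)^{-1+\vartheta/2},
\]
the second bound by interpolation. Thus
\begin{equation}\label{c2}
\int_0^{t_0}\|\nabla\vV\|_\infty\dt\lesssim1,\qquad\|\vV(t_0)\|_{W^{3,2}}\lesssim\Lambda^{3/2+3/\vartheta}.
\end{equation}

The energy and enstrophy balances, and the standard $W^{3,2}$ estimate, give
\begin{equation}\label{c3}
\frac{\rm d}{{\rm d}t}\|\vV\|_{W^{1,2}}\le\|\vF\|_{W^{1,2}},\qquad\frac{\rm d}{{\rm d}t}\|\vV\|^2_{W^{3,2}}\lesssim\nu^{-5}\|\vV\|_{W^{1,2}}^8+\|\vF\|_{W^{3,2}}\|\vV\|_{W^{3,2}} .
\end{equation}
For the second inequality we have used the interpolation
\[
\|\nabla\vV\|_\infty\|\vV\|^2_{W^{3,2}}\lesssim\|\vV\|_{W^{1,2}}^{4/3}\|\vV\|_{W^{4,2}}^{5/3}
\]
and absorbed the last factor in the dissipation.

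Let $\tau_*$ be the largest $\tau\in[t_0,T]$ for which $\int_0^\tau\|\vF\|_{W^{3,2}}\dt\le1$. By (\ref{c2}) and (\ref{c3}),
\[
\|\vV\|_{W^{3,2}}+\|\nabla\vV\|_\infty\le L:=\Lambda^{C_1}\qquad\mbox{in }[t_0,\tau_*].
\]
Here $C_1$ depends only on $\vartheta$, and not on $\Gamma$ or $R$. We now fix
\[
\Gamma=2L,\qquad R=(2L\Lambda)^{1/2}\le N .
\]
In $[0,t_0]$, (\ref{c3}) and the bounds $\|\vV(0)\|_{W^{j,2}}\lesssim N^j$ give $\|\vV\|_{W^{3,2}}\lesssim N^7$. Also $\|\vF\|_{W^{1,2}}\lesssim\Gamma R$ in $[0,\tau_*]$. Hence Proposition \ref{P1} applies in $[0,\tau_*]$.

\subsubsection{Absorbing the convective term}

Put $\delta=N^{-\vartheta/2}$. By (\ref{r4}), $\EE(0)\lesssim N^{-2\vartheta}\le\delta$. Also $\nu^{-1}N^{-1/3}\le\delta$. In $[0,t_0]$ the force vanishes, so (\ref{r5}), (\ref{r8}), (\ref{c2}) and Gronwall's lemma give
\[
\int_0^{t_0}\|\nabla\vV\|_\infty\|\vz\|_2^2\dt\lesssim\delta .
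\]

For $t\in(t_0,\tau_*)$ we have $\langle\vF,\vy-\vV\rangle=\|\vF\|_2^2/\Gamma$. The low frequencies of the waves have already been subtracted in $\vz$. Indeed, by (\ref{e5}) and (\ref{d3}),
\[
Q_R\vz\approx Q_R\big(\vy-\vV-(I-P)\vy\big)=\vF/\Gamma\qquad\mbox{in }L^2(t_0,\tau_*;L^2).
\]
Consequently, up to a negligible term,
\begin{align*}
\int_{t_0}^\tau\|\nabla\vV\|_\infty\|\vz\|_2^2\dt&\le\int_{t_0}^\tau\Big(\frac L{\Gamma^2}\|\vF\|_2^2+\frac L{R^2}\|\nabla\vz\|_2^2\Big)\dt\\
&\le\int_{t_0}^\tau\Big(\frac{\|\vF\|_2^2}{2\Gamma}+\frac\nu2\|\nabla\vz\|_2^2\Big)\dt .
\end{align*}
Both terms are absorbed by the left-hand side of (\ref{r5}), and we obtain
\begin{equation}\label{c4}
\EE(\tau)+\frac1{2\Gamma}\int_0^\tau\|\vF\|_2^2\dt\lesssim\delta,\qquad\tau\le\tau_* .
\end{equation}
Since $\EE\ge-c/N$, it follows that
\[
\int_0^{\tau_*}\|\vF\|_{W^{3,2}}\dt\lesssim R^3(T\Gamma\delta)^{1/2}\le\Lambda^{-1},
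\]
by the choice of $\alpha_0$. Thus $\tau_*=T$ for small $\ep$.

As $\delta\le\Lambda^{-2}$, (\ref{c4}) and (\ref{r9}) prove (\ref{main}) on $(0,T)$. Since $T\to\infty$, they also give the weak convergence stated in the theorem.

\subsubsection{Large times}

Let $\bar X=[\bar\sigma,\bar\vy]$ be the spatial mean of $X$. By (\ref{e1}) and the symmetry, $|\bar X|$ is constant in time. Lemma \ref{L1} with $\ell=1/2$ and the energy balance of $\vV$ give
\[
\int_0^T\big(\|Q_NX-\bar X\|_2^2+\|\vV\|_{W^{1,2}}^2\big)\dt\lesssim\nu^{-1}.
\]
So there is a time $T'\le T$ at which the integrand is $\lesssim\Lambda^{-4}$.

For a.a. $t\ge T$, we have $E(t)\le E(0)-\nu\int_0^{T'}\SV(\vu,\vu)\dt$. By (\ref{r2}), (\ref{c4}) and (\ref{e3}), this implies
\[
E(t)\le\EE(T')+\frac12\|Q_NX(T')\|_2^2+\|\vy(T')\|_{6/5}\|\vV(T')\|_6\le\frac12|\bar X|^2+c\Lambda^{-2}.
\]
Inequality (\ref{r6}) with $[S,\vc U]=\bar X(t)$ now gives $\int\vr|\vu-\bar\vy|^2\lesssim\Lambda^{-2}$. Hence $\|P(\sqrt\vr\vu)\|_2\lesssim\Lambda^{-1}$ for a.a. $t\ge T$. On the other hand,
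\[
\|\vV(t)\|_2\le\|\vV(T')\|_2+\int_0^T\|\vF\|_2\dt\lesssim\Lambda^{-1}.
\]
This completes the proof of Theorem \ref{T2}. \qed

\subsection{Passage to the Euler system}

We prove Corollary \ref{C1}. By Theorem \ref{T2}, it is enough to consider $\vV_\ep$. These fields are bounded in $L^\infty(0,\infty;L^2)$ and, by (\ref{ns}) and (\ref{main}), equicontinuous in time in $W^{-3,2}$. Along a subsequence, they converge in $C_{\rm weak}([0,T];L^2)$ for every $T$ to a field $\vv$ with $\vv(0)=\vv_0$.

The vorticity $\zeta_\ep=\Curl\vV_\ep$ solves
\[
\partial_t\zeta_\ep+\vV_\ep\cdot\nabla\zeta_\ep-\nu\Delta\zeta_\ep=\Curl\vF_\ep,
\]
and the right-hand side tends to zero in $L^1(0,\infty;L^\infty)$. We regard this as a linear equation for $\zeta_\ep$. Since the initial smoothing preserves signs and $L^p$ bounds, we get $\zeta_\ep=\mu_\ep+g_\ep$, where $\mu_\ep\ge0$ is bounded in $L^\infty(0,\infty;L^1)$ and $g_\ep$ is bounded in $L^\infty(0,\infty;L^p)$.

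Delort's compactness theorem \cite{De} (see also \cite{S95}) states that, for solenoidal fields that converge in $C_{\rm weak}([0,T];L^2)$ and whose vorticities admit such a decomposition,
\[
\int_0^T\!\!\int\vV_\ep\otimes\vV_\ep:\nabla\varphi\dt\to\int_0^T\!\!\int\vv\otimes\vv:\nabla\varphi\dt
\]
for all smooth solenoidal $\varphi$. Hence $\vv$ is a weak solution of (\ref{euler}).

Let $\mu=0$, and assume without loss of generality that $p\le2$. Then $\vV_\ep$ is bounded in $W^{1,p}$, which embeds compactly in $L^2(\TT^2)$. So the convergence is strong in $C([0,T];L^2)$. Nash's inequality gives $\|\zeta_\ep(t)\|_2\lesssim1+(\nu t)^{1/2-1/p}$, and therefore $\nu\int_0^T\|\zeta_\ep\|_2^2\dt\to0$. As in \cite{CLNS}, the energy balance of $\vV_\ep$ then yields $\|\vv(t)\|_2=\|\vv_0\|_2$. \qed

\subsection{Fluids without rotation}

To prove Theorem \ref{T3}, we repeat Sections \ref{e} - \ref{r} with $M=\ep$, $\omega=0$, $\beta=1$ and no gravity. The projection $P$ is replaced by $\vc H$, with the constants included in its range. Likewise, $\mathcal G[\sigma,\vy]=[0,\vc H\vy]$, and planar fields are replaced by solenoidal ones.

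Section \ref{e} is unchanged. In Section \ref{d}, all waves with $K\ne0$ are acoustic, with $\lambda=\pm|K|$, and the mean density carries no velocity. Thus $\lambda_1+\lambda_2+\lambda_3=\Theta$, and (\ref{d6}) follows from (\ref{d5}) whenever $\Theta\ne0$.

In Lemma \ref{L2}, part (i) holds because $|K|\ge1$, and part (ii) because $|K_1|\ne|K_2|$. In part (iii), the first integral vanishes since $\Curl\vW=0$, and the second is treated as before. In Lemma \ref{L3}, only the collinear case occurs. Lemma \ref{L4} and Proposition \ref{P1} follow, the term with $\psi$ being absent.

With $\vV=\vv$ and $\vF=-\nu\Delta\vv$, the proof of Theorem \ref{T1} gives the assertion for $\alpha_2=\theta/3$. \qed

\begin{thebibliography}{99}
\small

\bibitem{AOT} A. Azouani, E. Olson, E. S. Titi. Continuous data assimilation using general interpolant observables. \emph{J. Nonlinear Sci.} 24 (2014), 277--304.

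\bibitem{BMN} A. Babin, A. Mahalov, B. Nicolaenko. Global regularity of 3D rotating Navier-Stokes equations for resonant domains. \emph{Indiana Univ. Math. J.} 48 (1999), 1133--1176.

\bibitem{CLNS} A. Cheskidov, M. C. Lopes Filho, H. J. Nussenzveig Lopes, R. Shvydkoy. Energy conservation in two-dimensional incompressible ideal fluids. \emph{Comm. Math. Phys.} 348 (2016), 129--143.

\bibitem{Da} R. Danchin. Zero Mach number limit for compressible flows with periodic boundary conditions. \emph{Amer. J. Math.} 124 (2002), 1153--1219.

\bibitem{De} J.-M. Delort. Existence de nappes de tourbillon en dimension deux. \emph{J. Amer. Math. Soc.} 4 (1991), 553--586.

\bibitem{DM} R. J. DiPerna, A. J. Majda. Concentrations in regularizations for 2-D incompressible flow. \emph{Comm. Pure Appl. Math.} 40 (1987), 301--345.

\bibitem{DH} A. Dutrifoy, T. Hmidi. The incompressible limit of solutions of the two-dimensional compressible Euler system with degenerating initial data. \emph{Comm. Pure Appl. Math.} 57 (2004), 1159--1177.

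\bibitem{FJN} E. Feireisl, B. J. Jin, A. Novotn\'y. Relative entropies, suitable weak solutions, and weak-strong uniqueness for the compressible Navier-Stokes system. \emph{J. Math. Fluid Mech.} 14 (2012), 717--730.

\bibitem{FN} E. Feireisl, A. Novotn\'y. Multiple scales and singular limits for compressible rotating fluids with general initial data. \emph{Comm. Partial Differential Equations} 39 (2014), 1104--1127. arXiv:1303.3998.

\bibitem{FNP} E. Feireisl, A. Novotn\'y, H. Petzeltov\'a. On the existence of globally defined weak solutions to the Navier-Stokes equations. \emph{J. Math. Fluid Mech.} 3 (2001), 358--392.

\bibitem{FP} C. Foias, G. Prodi. Sur le comportement global des solutions non-stationnaires des \'equations de Navier-Stokes en dimension 2. \emph{Rend. Sem. Mat. Univ. Padova} 39 (1967), 1--34.

\bibitem{FLM} M. Fujii, Y. Li, P. Mu. Incompressible and fast rotation limits for 3D compressible rotating Euler system with general initial data. arXiv:2504.17290.

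\bibitem{FK} H. Fujita, T. Kato. On the Navier-Stokes initial value problem I. \emph{Arch. Rational Mech. Anal.} 16 (1964), 269--315.

\bibitem{Ga} B. Gallet. Exact two-dimensionalization of rapidly rotating large-Reynolds-number flows. \emph{J. Fluid Mech.} 783 (2015), 412--447.

\bibitem{Gr} H. P. Greenspan. On the non-linear interaction of inertial modes. \emph{J. Fluid Mech.} 36 (1969), 257--264.

\bibitem{KY} N. Kishimoto, T. Yoneda. Global solvability of the rotating Navier-Stokes equations with fractional Laplacian in a periodic domain. \emph{Math. Ann.} 372 (2018), 743--779.

\bibitem{Li} P.-L. Lions. \emph{Mathematical topics in fluid mechanics, Vol. 2: Compressible models}. Oxford University Press, 1998.

\bibitem{LM} P.-L. Lions, N. Masmoudi. Incompressible limit for a viscous compressible fluid. \emph{J. Math. Pures Appl.} 77 (1998), 585--627.

\bibitem{Ma} N. Masmoudi. Incompressible, inviscid limit of the compressible Navier-Stokes system. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 18 (2001), 199--224.

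\bibitem{NT} \v S. Ne\v casov\'a, T. Tang. On a singular limit for the compressible rotating Euler system. arXiv:1910.00816.

\bibitem{S94} S. Schochet. Fast singular limits of hyperbolic PDEs. \emph{J. Differential Equations} 114 (1994), 476--512.

\bibitem{S95} S. Schochet. The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation. \emph{Comm. Partial Differential Equations} 20 (1995), 1077--1104.

\end{thebibliography}

\end{document}
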